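\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\BH}{\mathrm{BH}}
\newcommand{\T}{\mathcal T}
\newcommand{\Ha}{\mathcal H}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sgn}{sign}

\begin{document}
\title{Piecewise affine functions and minimizers\\
of the Hessian--Schatten variation
\footnote{{\bf 2020 Mathematics Subject Classification}: 49J45, 49K40, 26B30.
\hfill \break {\it Keywords\,}: bounded Hessian, Hessian--Schatten variation,
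piecewise affine function, representer theorem, exposed point, existence of minimizers}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In every dimension $d\ge 2$, we determine which piecewise affine functions can solve a
linear inverse problem regularized by the Hessian--Schatten total variation.
On $\R^d$ only affine functions can, whereas in dimension one there is always a piecewise
affine solution. The proof rests on a classification of the ways in which the creases of a
solution can meet. We then settle two questions left open by Ambrosio, Brena, and Conti:
we decide when cut cones are exposed points, and we find the exact range of parameters for
which the planar problem with point data has a minimizer.
\end{abstract}

\section{Introduction}

Let $\Om\subset\R^d$ be an open set and let $1\le p\le\infty$. The
\emph{Hessian--Schatten variation} $E_p(u)$ of a function $u$ is the total mass in $\Om$ of
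the measure $D^2u$, computed with the Schatten $p$-norm; precise definitions are given in
Section \ref{sec:notation}. It is used as a regularizer in imaging and in supervised learning,
see e.g. \cite{ACU,HS,LWU}. There one solves the problem
\begin{equation}\label{eq:problem}
\textrm{minimize}\quad E_p(u)+G(\nu_1(u),\ldots,\nu_N(u)),
\end{equation}
where the $\nu_j$ are linear measurements, such as point values or averages, and $G$ is a
loss function.

When $d=1$, the representer theorem says that under natural assumptions \eqref{eq:problem}
has a piecewise affine solution, see e.g. \cite{DDUF}. Since piecewise affine functions are
the functions computed by ReLU networks, a main motivation for introducing $E_p$, and
especially $E_1$, was to promote such solutions also when $d\ge2$, see \cite{AABU,ACU}.
The abstract representer theorems of \cite{Boy,BC} describe solutions in terms of extreme
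points of the unit ball of $E_p$. Ambrosio, Aziznejad, Brena, and Unser \cite{AABU}
characterized the piecewise affine extreme points. By \cite{AABU} for $d=2$ and by Ambrosio,
Brena, and Conti \cite{ABC} in general, piecewise affine functions are dense in energy for
$E_1$. On the other hand, it is shown in \cite{ABC} that the cut cone $(1-|x|)_+$ is also
extreme. These results do not tell whether a given problem \eqref{eq:problem} has a piecewise
affine solution, and to our knowledge this has remained open.

We show that for $\Om=\R^d$ with $d\ge2$, a piecewise affine minimizer of \eqref{eq:problem}
is necessarily affine, whatever the exponent $p$, the measurements, and the loss may be. The same
is true in any domain if the measurements are taken in a ball that is far enough from the
boundary. This is the content of Theorem \ref{thm:none}. We deduce it from
Theorem \ref{thm:classification}, which gives a necessary and sufficient condition for a
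piecewise affine function to be a solution, in any open set and for any $p$. For $p=1$ the
condition is that convex and concave creases meet only by crossing each other at a right angle.

In the plane, this condition has a classical counterpart: bars in tension and in compression
are orthogonal in an optimal truss \cite{Mic}, and there are similar rules in the yield-line
theory of plates \cite{Joh}. The classical rule relies on the regularity of a dual field, and
it is known to have exceptions \cite{Roz}. We assume no such regularity, and we allow
measurements to be concentrated exactly where the creases meet. Instead, we construct
a competitor that vanishes at the meeting point and gains energy on a long range of scales around it.

Two further questions are raised in the introduction of \cite{ABC}. The first is whether cut
cones are exposed points of the unit ball; we answer it in Proposition \ref{prop:cone}.
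The second is whether minimizers exist in the plane when the data are point values and the
loss is $\lambda$ times an $\ell^q$-norm. Existence is proved in \cite{ABC} for $p=q=1$, and
otherwise for $\lambda\le 2^{1+1/p}\pi$. In Theorem \ref{thm:existence} we find the exact
range. For $p>1$ the above bound on $\lambda$ turns out to be sharp if $q<\infty$, while for
$q=\infty$ the sharp bound is twice as large.

\section{Notation and definitions}\label{sec:notation}

This section fixes our notation and recalls some standard facts.

We always assume that $d\ge2$ and that $\Om\subset\R^d$ is open and nonempty. A domain is a
connected open set. All matrices are real and symmetric, $A:B$ is their scalar product, and
$|A|_p$ is the $\ell^p$-norm of the eigenvalues of $A$. We have $|A|_p\le|A|_1$, and for $p>1$
the inequality is strict if $A$ has rank at least two. Moreover $A:B\le|A|_p|B|_{p'}$, where
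$1/p+1/p'=1$. In the plane we use polar coordinates $(r,\theta)$ and the frame $(e_r,e_\theta)$.

The space $\BH(\Om)$ consists of the functions $u\in W^{1,1}_{\loc}(\Om)$ for which $D^2u$ is a
finite measure. We denote by $E_p(u,\cdot)$ the variation measure of $D^2u$ with respect to
$|\cdot|_p$, and $E_p(u):=E_p(u,\Om)$. We need the following facts, for which we refer to
\cite{AABU,AFP,Dem}. The measure $E_p(u,\cdot)$ vanishes on $\Ha^{d-1}$-null sets. For open
$U$, the quantity $E_p(u,U)$ is lower semicontinuous with respect to $L^1_{\loc}$-convergence.
If $\Om$ is a domain and $E_p(u_k)$ is bounded, then after subtracting affine functions, a
subsequence of $(u_k)$ converges in $W^{1,1}_{\loc}(\Om)$. If $d=2$, every $u\in\BH(\Om)$ has a
continuous representative, which we always use.

Let $\T(\Om)$ be the class of Lipschitz functions in $\BH(\Om)$ with compact support in $\Om$.
A \emph{measurement} is a linear functional whose action on $\T(\Om)$ has the form
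\begin{equation}\label{eq:measurement}
\nu(\varphi)=\int_\Om\varphi\,d\mu+\int_\Om M:dD^2\varphi,
\end{equation}
where $\mu$ is a locally finite signed Radon measure and $M$ is a continuous matrix field on
$\Om$. It is \emph{diffuse} if $\mu$ can be chosen so that $|\mu|$ vanishes on every
$(d-2)$-dimensional plane. Point values are measurements. Integrals against locally integrable
functions are diffuse measurements, and so are the functionals that are continuous for the weak*
topology of the measures $D^2u$.

In problem \eqref{eq:problem}, $u$ ranges over any linear subspace of $\BH(\Om)$ that contains
$\T(\Om)$ and the affine functions, the $\nu_j$ are measurements defined on this subspace, and
$G\colon\R^N\to(-\infty,\infty]$ is arbitrary. A minimizer is required to give a finite value.
We say that $f\in\BH(\Om)$ is a \emph{$p$-solution} if there is a measurement $\nu$ such that
\begin{equation}\label{eq:source}
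E_p(f+\varphi)\ge E_p(f)+\nu(\varphi)\quad\textrm{for all }\varphi\in\T(\Om),
\end{equation}
and a \emph{diffuse $p$-solution} if $\nu$ can be chosen diffuse. This is a local form of the
usual source condition, see \cite{BO}.

A function $f$ is \emph{piecewise affine} if every point of $\Om$ is an interior point of a
finitely triangulated compact polyhedron $P\subset\Om$ such that $f$ is affine on each simplex.
This covers the CPWL functions of \cite{AABU,ABC}. The simplices of dimension $d-1$ and $d-2$
are called \emph{facets} and \emph{ridges}. In the interior of $P$ we have
\[
D^2f=\sum_F c_F\, n_F\otimes n_F\,\Ha^{d-1}|_F,
\]
where $F$ runs over the facets meeting the interior of $P$, $n_F$ is a unit normal, and
$c_F\in\R$. Those with $c_F\neq0$ are the \emph{creases}. Note that $E_p(f,\cdot)$ does not
depend on $p$.

Let $h\colon\R^2\to\R$ be continuous, and linear on each of finitely many sectors with vertex at
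the origin that cover $\R^2$. We call $h$ a \emph{profile} of $f$ if near some point of $\Om$,
in orthonormal coordinates $(x',x'')\in\R^2\times\R^{d-2}$ centered at that point, $f-h(x')$
is affine. Such a representation holds at every relative interior point of a ridge that lies
in the interior of $P$. The creases of $h$ are rays, with unit directions $e_j$ and weights
$c_j\ne0$. The jumps of $\nabla h$ along a circle add up to zero, and so
\begin{equation}\label{eq:closing}
\sum_j c_je_j=0.
\end{equation}
The profile is convex if all $c_j$ are positive, and concave if all are negative. We call it a
\emph{hinge} if it equals $a|x_1|$ with $a\in\R$, and a \emph{saddle} if it equals
$a|x_1|-b|x_2|$ with $a,b>0$, in both cases up to a rotation and the addition of a linear function.

\section{Preliminary results}

Here we reduce the optimality of a piecewise affine function to a planar question, and we
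construct the competitors that answer it. We begin with a standard multiplier argument.

\begin{lemma}\label{lem:source}
Every minimizer of \eqref{eq:problem} is a $p$-solution, and it is a diffuse one if all $\nu_j$
are diffuse. If $g\in L^2(\Om)$, every minimizer of $E_p(u)+\frac12\Vert u-g\Vert_{L^2(\Om)}^2$
is a diffuse $p$-solution.
\end{lemma}

\begin{proof}
Let $f$ be a minimizer. By convexity, the directional derivative
\[
\delta(\varphi):=\lim_{t\to0^+}\frac{E_p(f+t\varphi)-E_p(f)}{t}
\]
is a finite sublinear functional on $\T(\Om)$, and $\delta(\varphi)\le E_p(f+\varphi)-E_p(f)$.
In the first case, $\delta\ge0$ on the common kernel of the $\nu_j$. By the Hahn--Banach theorem
there is a linear functional $\nu\le\delta$ on $\T(\Om)$ that vanishes on this kernel, and so is
a linear combination of the $\nu_j$. In the second case,
$\delta(\varphi)\ge\int_\Om(g-f)\varphi\,dx$.
\end{proof}

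For a profile $h$ and $\psi\in\T(\R^2)$, let
\[
\Delta_p(h,\psi):=E_p(h+\psi,B)-E_p(h,B),
\]
where $B$ is any open disc containing the support of $\psi$.

\begin{lemma}\label{lem:reduction}
Let $f$ be a piecewise affine $p$-solution and let $h$ be a profile of $f$. Then
$\Delta_p(h,\psi)\ge0$ for all $\psi\in\T(\R^2)$ with $\psi(0)=0$. If $f$ is a diffuse
$p$-solution, this holds for all $\psi\in\T(\R^2)$.
\end{lemma}

\begin{proof}
We use the coordinates $(x',x'')$ associated with $h$. Fix a function
$\zeta\in C_c^\infty(\R^{d-2})$ with $0\le\zeta\le1$, $\int\zeta>0$, and support close to the
origin. If $d=2$, there is no variable $x''$ and we take $\zeta=1$. For small $\rho>0$, let
\[
\psi_\rho(x'):=\rho\,\psi(x'/\rho),\qquad \varphi_\rho(x):=\psi_\rho(x')\zeta(x'').
\]
Then $D^2\varphi_\rho=\sigma_\rho+\tau_\rho$, where $\sigma_\rho$ is the product measure
$D^2\psi_\rho\times\zeta\,dx''$, with values in the upper left $2\times2$ block, and $\tau_\rho$
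collects the terms in which $\zeta$ is differentiated. The mass of $\sigma_\rho$ is $O(\rho)$. The
function $\tau_\rho$ is uniformly bounded and supported in a set of measure $O(\rho^2)$.
Near the support of $\varphi_\rho$,
\[
D^2f+\sigma_\rho=D^2h\times(1-\zeta)\,dx''+D^2(h+\psi_\rho)\times\zeta\,dx''.
\]
Since $h$ is $1$-homogeneous, $\Delta_p(h,\psi_\rho)=\rho\Delta_p(h,\psi)$, and so
\begin{equation}\label{eq:tube}
E_p(f+\varphi_\rho)-E_p(f)\le\rho\,\Delta_p(h,\psi)\int\zeta\,dx''+O(\rho^2).
\end{equation}

Now let $\nu$ be as in \eqref{eq:measurement} and \eqref{eq:source}. We have
$D^2\psi_\rho(\R^2)=0$, and thus $\int M(0,x''):d\sigma_\rho=0$. By the continuity of $M$, it
follows that $\int M:dD^2\varphi_\rho=o(\rho)$. By dominated convergence,
\[
\lim_{\rho\to0}\frac{\nu(\varphi_\rho)}{\rho}
=\lim_{\rho\to0}\int\psi(x'/\rho)\zeta(x'')\,d\mu=\psi(0)\int_{\{x'=0\}}\zeta\,d\mu.
\]
This is zero under either assumption, and the claim follows from \eqref{eq:source} and
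\eqref{eq:tube}.
\end{proof}

The next lemma is the key step.

\begin{lemma}\label{lem:angle}
Suppose that a profile $h$ has two creases with weights of opposite sign, making an angle
$\alpha$. If $\alpha<\pi/2$, or if $\alpha=\pi/2$ and $p>1$, then $\Delta_p(h,\psi)<0$ for some
$\psi\in\T(\R^2)$ that vanishes near the origin.
\end{lemma}

\begin{proof}
After an orthogonal transformation, the crease with negative weight is $\{\theta=0\}$ and the one
with positive weight is $\{\theta=\alpha\}$. We first construct a function $w(\theta)$ on the
circle. Wherever $w$ is smooth, we write
\[
A_t:=\begin{pmatrix}0&-tw\\-tw&w'\end{pmatrix},\qquad 0<t\le1.
\]
Since $\det A_t\le0$, we have $|A_t|_1=\sqrt{(w')^2+4t^2w^2}$.

For $k\in(0,1]$ with $k\alpha<\pi/2$, let
\[
w(\theta):=\frac1{\cos(k(2\theta-\alpha))},\qquad 0<\theta<\alpha.
\]
Denote $W:=1/\cos(k\alpha)$, which is the limit of $w$ at both end points, and
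\[
I:=\int_0^\alpha w\,d\theta,\qquad J:=\int_0^\alpha|A_1|_p\,d\theta.
\]
We claim that $J<2W$ for a suitable $k$. A direct computation gives $|A_k|_1=2kw^2$, so that
$\int_0^\alpha|A_k|_1\,d\theta=2\tan(k\alpha)<2W$. If $\alpha<\pi/2$, we simply take $k=1$.
Suppose then that $\alpha=\pi/2$ and $p>1$. Since $|A_1-A_k|_p\le2(1-k)w$, we have
\[
J<2W-\int_0^\alpha\big(|A_k|_1-|A_k|_p\big)\,d\theta+2(1-k)I.
\]
As $k\to1$, the matrix $A_k(\theta)$ converges to an invertible matrix for each
$\theta\in(0,\alpha)$. By Fatou's lemma, the integral on the right has a positive lower limit.
Moreover $(1-k)w\to0$ pointwise, and
\[
(1-k)w\le\frac{1-k}{\sin((1-k)\pi/2)}\le1.
\]
Thus $(1-k)I\to0$, and the claim holds for $k$ close to $1$. We fix such a $k$.

Choose $\eta\in(0,1)$ with $J-2W+4I\eta<0$, and let $b:=2I/\eta$. Define
$w(\theta):=-b(1+\theta/\eta)$ for $-\eta<\theta<0$, and $w:=0$ on the rest of the circle. Then $w$
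has mean value zero, and so $w=g'$ for a $2\pi$-periodic Lipschitz function $g$. The only jumps of
$w$ are $W+b$ at $\theta=0$ and $-W$ at $\theta=\alpha$. Furthermore,
\[
\int_{-\eta}^0|A_1|_p\,d\theta\le b\sqrt{1+4\eta^2}\le b+4I\eta.
\]
Therefore
\begin{equation}\label{eq:gain}
\Gamma:=\int_0^{2\pi}|A_1|_p\,d\theta-(W+b)-W\le J-2W+4I\eta<0.
\end{equation}

Now let $\chi\in C_c^\infty(\R)$ be nonnegative, and let $\phi:=\chi(\log r)g(\theta)$. In the
frame $(e_r,e_\theta)$, the absolutely continuous part of $D^2\phi$ is
\[
\frac1{r^2}\begin{pmatrix}(\chi''-\chi')g&(\chi'-\chi)w\\(\chi'-\chi)w&\chi w'+\chi'g\end{pmatrix}
=\frac1{r^2}\big(\chi A_1+O(|\chi'|+|\chi''|)\big).
\]
The singular part lies on the rays $\{\theta=0\}$ and $\{\theta=\alpha\}$, where it is
$e_\theta\otimes e_\theta\,\Ha^1$ multiplied by $(W+b)\chi/r$ and by $-W\chi/r$, respectively.
These factors have signs opposite to the weights of $h$. Hence for small $\eps>0$, adding
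$\eps\phi$ to $h$ reduces the absolute values of the two weights by exactly $\eps(W+b)\chi/r$ and
$\eps W\chi/r$. The other creases are unchanged. Integrating in the variable $t=\log r$, we get
\[
\Delta_p(h,\eps\phi)\le\eps\left(\Gamma\int_\R\chi\,dt+C\int_\R(|\chi'|+|\chi''|)\,dt\right),
\]
where $C$ does not depend on $\chi$. Take $\chi$ equal to $1$ on a long interval, with transitions
of a fixed shape at the two ends. Then the right-hand side is negative by \eqref{eq:gain}.
\end{proof}

\begin{lemma}\label{lem:rounding}
Let $p>1$ and let $h$ be a convex or concave profile that is not a hinge. Then
$\Delta_p(h,\psi)<0$ for some $\psi\in\T(\R^2)$.
\end{lemma}

\begin{proof}
We can assume that $h$ is convex. Then it is the support function of a convex polygon, which has
interior points since $h$ is not a hinge. After subtracting a linear function, $h(x)\ge c|x|$
for some $c>0$. Let $\widetilde h:=\max\{h,\frac c4(1+|x|^2)\}$ in $B(0,1)$ and
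$\widetilde h:=h$ elsewhere. Since $\widetilde h=h$ near the unit circle, $\widetilde h$ is convex
and $\psi:=\widetilde h-h\in\T(\R^2)$. For a convex function, the measure $E_1$ is the Laplacian.
The Laplacian of $\psi$ has total integral zero, and so with $B=B(0,2)$,
\[
E_1(\widetilde h,B)=E_1(h,B)=E_p(h,B).
\]
Near the origin $D^2\widetilde h$ is a positive multiple of the identity, and thus
$E_p(\widetilde h,B)<E_1(\widetilde h,B)$.
\end{proof}

Finally, we observe that under a condition on the profiles, the creases form a stationary
varifold. The monotonicity formula, see \cite{All}, then applies.

\begin{lemma}\label{lem:monotonicity}
Let $f$ be piecewise affine, and suppose that each of its profiles is convex, concave, or a
saddle. Then for every $x_0\in\Om$, the function
\[
R\mapsto R^{1-d}E_p(f,B(x_0,R))
\]
is nondecreasing as long as $B(x_0,R)\subset\Om$.
\end{lemma}

\begin{proof}
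Let $m:=E_p(f,\cdot)$. For $X\in C_c^1(\Om;\R^d)$, denote by $\Div^\top X$ the tangential
divergence of $X$ along the creases. We claim that $\int\Div^\top X\,dm=0$. By using a partition
of unity, we can assume that $X$ is supported in the interior of one triangulated polyhedron.
The divergence theorem on each crease $F$ gives
\[
\int\Div^\top X\,dm=-\sum_L\int_L X\cdot\Big(\sum_{F\supset L}|c_F|e_{F,L}\Big)\,d\Ha^{d-2},
\]
where $L$ runs over the ridges and $e_{F,L}$ is the inner unit conormal of $F$ along $L$. The inner
sum is $\sum_j|c_j|e_j$ for the profile at $L$. It vanishes by \eqref{eq:closing} if the profile
is convex or concave, and by symmetry if it is a saddle. This proves the claim.

Let $\gamma\ge0$ be smooth and nonincreasing, constant near $0$, and zero near $[1,\infty)$. Write
$s:=|x-x_0|/R$ and take $X:=\gamma(s)(x-x_0)$. Then
$\Div^\top X\ge(d-1)\gamma(s)+s\gamma'(s)$, and so
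\[
\frac{d}{dR}\Big(R^{1-d}\int\gamma(s)\,dm\Big)=-R^{-d}\int\big((d-1)\gamma(s)+s\gamma'(s)\big)\,dm\ge0.
\]
It remains to let $\gamma$ increase to the characteristic function of $[0,1)$.
\end{proof}

\section{Main results}

We can now describe all piecewise affine solutions.

\begin{theorem}\label{thm:classification}
Let $f\in\BH(\Om)$ be piecewise affine.
\begin{enumerate}[{(1)}]
\item $f$ is a $1$-solution if and only if each of its profiles is convex, concave, or a saddle.
In this case $f$ is a diffuse $1$-solution.
\item For $1<p\le\infty$, $f$ is a $p$-solution if and only if each of its profiles is convex or
concave.
\item For $1<p\le\infty$, $f$ is a diffuse $p$-solution if and only if each of its profiles is a hinge.
\end{enumerate}
Moreover, every piecewise affine $p$-solution is a minimizer of a problem \eqref{eq:problem} on
$\BH(\Om)$ with $N=1$.
\end{theorem}

Together with Lemma \ref{lem:monotonicity}, this will give the following.

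\begin{theorem}\label{thm:none}
Let $1\le p\le\infty$ and let $f$ be a piecewise affine minimizer of \eqref{eq:problem}. Then $f$
is affine in each of the following cases.
\begin{enumerate}[{(1)}]
\item $\Om=\R^d$.
\item $\Om$ is a domain, the values $\nu_j(u)$ depend only on the restriction of $u$ to a ball
$B(x_0,r)$, and $B(x_0,Kr)\subset\Om$. Here $K>2$ is a constant depending only on $d$.
\end{enumerate}
\end{theorem}

The sufficiency part of Theorem \ref{thm:classification} requires a dual field, which we
construct first.

\begin{proposition}\label{prop:certificate}
Let $f$ be piecewise affine, and suppose that its profiles satisfy the condition in (1), (2), or
(3) of Theorem \ref{thm:classification}, with the corresponding exponent $p$. Then there is a
Borel matrix field $Q$ on $\Om$, continuous at $\Ha^{d-1}$-a.e. point, such that $|Q|_{p'}\le1$,
\begin{equation}\label{eq:calibration}
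Qn_F\cdot n_F=\sgn c_F\quad\Ha^{d-1}\textrm{-a.e. on every crease }F,
\end{equation}
and $\mu:=\Div\Div Q$ is a Radon measure. In cases (1) and (3), $\mu\in L^1_{\loc}(\Om)$.
\end{proposition}

\begin{proof}
Take a locally finite smooth partition of unity on $\Om$, each member of which has compact support
in the interior of a triangulated polyhedron on whose simplices $f$ is affine. Fix one member
$\vartheta$, with support $H$ and polyhedron $P$.

For each ridge $L$ that meets the interior of $P$ and lies in a crease, we define a field $Q_L$
satisfying \eqref{eq:calibration} on all creases that contain $L$. We use the coordinates of the
profile at $L$.
\begin{itemize}
\item In case (1), let $Q_L$ be the identity if the profile is convex, minus the identity if it is
concave, and $\mathrm{diag}(1,-1,0,\ldots,0)$ if it is the saddle $a|x_1|-b|x_2|$.
\item In case (2), let $Q_L:=\pm e_\theta\otimes e_\theta$, where $(r,\theta)$ are polar coordinates
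for $x'$ and the sign is that of the weights. Then $\Div Q_L=\mp e_r/r$ and
$\Div\Div Q_L=\mp2\pi\Ha^{d-2}|_{\{x'=0\}}$.
\item In case (3), let $Q_L:=(\sgn a)\,\mathrm{diag}(1,0,\ldots,0)$ for the hinge $a|x_1|$.
\end{itemize}
For a single crease $F$, let $Q_F:=(\sgn c_F)\,n_F\otimes n_F$. All these fields have
$p'$-norm at most $1$.

Let $S$ be the union of the simplices of $P$ of dimension at most $d-3$, and let
$\rho(x):=\min\{1,\dist(x,S)\}$, with $\rho\equiv1$ if $d=2$. We claim that if $c>0$ is small
enough, then for each $x\in H\setminus S$ the ball $B(x,2c\rho(x))$ lies in $P$, and either it
meets at most one crease, or all the creases that it meets contain a common ridge meeting the
interior of $P$. Indeed, there are only finitely many families of creases in $P$. A family with
empty intersection cannot have all its members meet a very small ball. For any other family, the
intersection is a simplex $Z$ of the triangulation, and Hoffman's bound for polyhedra \cite{Hof} gives
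\[
\dist(x,Z)\le C\max_F\dist(x,F),
\]
where $F$ runs over the family. If all members meet the ball and $c$ is small, then $Z$ has a point
in the interior of $P$ at distance less than $\rho(x)$ from $x$. Thus $Z\not\subset S$, so that $Z$
is a facet or a ridge. This proves the claim.

Take a Whitney type covering of $H\setminus S$ by balls $B(x_k,c\rho_k)$, with $x_k\in H\setminus S$
and $\rho_k:=\rho(x_k)$, such that the doubled balls have bounded overlap. Take smooth functions
$\eta_k\ge0$ supported in the doubled balls, with $\sum_k\eta_k=1$ on $H\setminus S$ and
$|D^j\eta_k|\le C\rho_k^{-j}$ for $j\le2$. By the claim, we can choose $Q_k$ among the fields
$Q_L$, $Q_F$, and $0$ so that \eqref{eq:calibration} holds in the $k$th doubled ball. By the
product rule, $\Div\Div(\vartheta\eta_kQ_k)$ is a measure of mass at most $C\rho_k^{d-2}$, and in
cases (1) and (3) it is a function. Since $S$ is a finite union of simplices of codimension at
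least three,
\[
\sum_k\rho_k^{d-2}\le C\int_P\rho^{-2}\,dx<\infty.
\]
The series $\sum_k\vartheta\eta_kQ_k$ is locally finite outside $S$ and converges in $L^1$. Hence
its double divergence is a finite measure, and an integrable function in cases (1) and (3).

Let $Q$ be the sum of these series over all members $\vartheta$ of the partition of unity.
Outside a locally finite union of planes of codimension two, $Q$ is continuous and is a convex
combination of the fields $Q_k$. Setting $Q:=0$ on these planes, we obtain all the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classification}]
Let $f$ be a $p$-solution, and let $h$ be a profile that has weights of both signs. By
Lemmas \ref{lem:reduction} and \ref{lem:angle}, we have $e_i\cdot e_j\le0$ whenever $c_i>0>c_j$,
with strict inequality if $p>1$. By \eqref{eq:closing},
\[
v:=\sum_{c_i>0}c_ie_i=\sum_{c_j<0}|c_j|e_j,
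\]
and so
\[
0\le|v|^2=\sum_{c_i>0>c_j}c_i|c_j|\,e_i\cdot e_j\le0.
\]
This is impossible if $p>1$. If $p=1$, it shows that $v=0$ and that all the products $e_i\cdot e_j$
vanish. Thus the creases with positive weight lie on one line, and those with negative weight lie
on the orthogonal line. Since $v=0$, each line carries two opposite rays with equal weights, and
so $h$ is a saddle. This proves necessity in (1) and (2). Necessity in (3) now follows from
Lemmas \ref{lem:reduction} and \ref{lem:rounding}.

Conversely, let $Q$ and $\mu$ be given by Proposition \ref{prop:certificate}, and define
\[
\nu(u):=\int_\Om Q:dD^2u,\qquad u\in\BH(\Om).
\]
Then $\nu\le E_p$, and $\nu(f)=E_p(f)$ by \eqref{eq:calibration}. Thus \eqref{eq:source} holds, and
$f$ minimizes $E_p$ under the constraint $\nu(u)=\nu(f)$. It remains to check that $\nu$ is a
measurement. Let $\varphi\in\T(\Om)$, and let $Q_\eps$ and $\mu_\eps$ be mollifications of $Q$ and
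$\mu$. Then $\int Q_\eps:dD^2\varphi=\int\varphi\,\mu_\eps\,dx$. The fields $Q_\eps$ converge
boundedly to $Q$ at $\Ha^{d-1}$-a.e. point, and hence $E_p(\varphi,\cdot)$-a.e. Since $\varphi$ is
continuous, in the limit we get $\nu(\varphi)=\int\varphi\,d\mu$. In cases (1) and (3) this
measurement is diffuse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:none}]
By Lemma \ref{lem:source} and Theorem \ref{thm:classification}, we can apply
Lemma \ref{lem:monotonicity} to $f$. If $\Om=\R^d$, then for every $r>0$,
\[
E_p(f,B(0,r))\le(r/R)^{d-1}E_p(f)\to0\quad\textrm{as }R\to\infty,
\]
and so $f$ is affine.

In the second case, let $B:=B(x_0,2r)$. Applying the Poincar\'e inequality twice, we find an
affine function $\ell$ with
\[
r^{-2}\Vert f-\ell\Vert_{L^1(B)}+r^{-1}\Vert\nabla(f-\ell)\Vert_{L^1(B)}\le CE_p(f,B).
\]
Take $\eta\in C_c^\infty(B)$ with $\eta=1$ on $B(x_0,r)$ and $|D^j\eta|\le Cr^{-j}$ for $j\le2$.
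The function $\ell+\eta(f-\ell)$ is admissible and has the same measurements as $f$. Thus by
minimality and Lemma \ref{lem:monotonicity},
\[
E_p(f)\le E_p(\eta(f-\ell))\le CE_p(f,B)\le C(2/K)^{d-1}E_p(f),
\]
where $C$ depends only on $d$. If $K$ is large enough, this forces $E_p(f)=0$.
\end{proof}

\begin{example}
Let $\Om$ be the unit disc in $\R^2$. The function $|x_1|-|x_2|$ is a $1$-solution, but it is not a
$p$-solution for any $p>1$. The function $|x_1|+|x_2|$ is a $p$-solution for all $p$, but it is a
diffuse one only for $p=1$. Thus some condition such as those in Theorem \ref{thm:none} is needed.

Note also that the restriction of a (diffuse) $p$-solution to an open subset is again one. Consider
the denoising problem of Lemma \ref{lem:source} in the plane, with $p>1$ and any datum $g$. By
Theorem \ref{thm:classification}(3), in any open set where the minimizer is piecewise affine, its
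creases are straight segments that never meet.
\end{example}

By the proof of Theorem \ref{thm:none}(1), no piecewise affine extreme point of the unit ball of
$E_p$ on $\R^d$ is exposed by a measurement. We end this section by examining the cut cone
$f_0(x):=(1-|x|)_+$ from the same point of view. We say that a linear functional $\nu$ on
$\BH(\R^d)$ \emph{exposes} $f_0$ if $\nu\le E_p$, with equality exactly for the functions
$cf_0+\ell$, where $c\ge0$ and $\ell$ is affine.

\begin{proposition}\label{prop:cone}
Let $\Om=\R^d$.
\begin{enumerate}[{(1)}]
\item If $p=1$, then $f_0$ is exposed by $u\mapsto\int ug\,dx$ for some $g\in C_c^\infty(\R^d)$.
\item If $1<p<\infty$, then $f_0$ is exposed by a functional that is continuous with respect to
the seminorm $E_p$.
\item If $1<p\le\infty$, then $f_0$ is not a $p$-solution. In particular, it is not exposed by any
measurement, and so not by any weak* continuous functional.
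\end{enumerate}
\end{proposition}

\begin{proof}
Write $r:=|x|$, $e:=x/r$, and let $\Pi$ be the orthogonal projection onto $e^\perp$. The measure
$D^2f_0$ equals $-\Pi/r$ in the unit ball and $e\otimes e\,\Ha^{d-1}$ on the unit sphere. In (1) and
(2) we take $\nu(u):=\int Q:dD^2u$ with $Q=a(r)\,e\otimes e+b(r)\Pi$.

For (1), choose smooth functions $a,b$ on $[0,\infty)$ with compact support such that
\begin{itemize}
\item $a(r)=-1+r^2$ near $0$, $a(1)=1$, and $|a(r)|<1$ for $r\notin\{0,1\}$;
\item $b=-1$ on $[0,1]$, and $|b|<1$ on $(1,\infty)$.
\end{itemize}
Then $Q$ is smooth, and $\nu(u)=\int ug\,dx$ with $g:=\Div\Div Q$. For (2), let
$Q:=-(d-1)^{-1/p'}\Pi$ for $0<r<1$, $Q:=e\otimes e$ for $r=1$, and $Q:=0$ elsewhere. In both cases
$|Q|_{p'}\le1$ and $\nu(f_0)=E_p(f_0)$.

Suppose that $\nu(u)=E_p(u)$. Then the density $\Sigma$ of $D^2u$ with respect to $E_p(u,\cdot)$
satisfies $Q:\Sigma=1$ a.e. Since $|Q|_{p'}<1$ for $r>1$, the function $u$ is affine there, and we
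can assume it to be zero. For $0<r<1$ we have $\Sigma x=0$. In case (1), this holds because every
eigenvector of $\Sigma$ with nonzero eigenvalue must be an eigenvector of $Q$ with eigenvalue
$\pm1$. In case (2), the strict convexity of $|\cdot|_p$ shows that $\Sigma$ is a multiple of $\Pi$.
Hence $D(x\cdot\nabla u-u)=(D^2u)x=0$ in the unit ball, that is, $u-x\cdot\nabla u$ equals a
constant $c$ there. So on almost every ray from the origin, $u-c$ is a multiple of $r$ for $r<1$.
On almost every ray, $u$ is also continuous at $r=1$. It follows that $u=cf_0$, and clearly
$c\ge0$.

For (3), let $\varphi_\eps:=\frac12(\eps-|r-1|)_+^2$. Its second radial derivative is $1$ for
$0<|r-1|<\eps$ and has a Dirac mass $-2\eps$ at $r=1$, while $|\nabla\varphi_\eps|\le\eps$.
Adding $\varphi_\eps$ to $f_0$ changes the energy density from $(d-1)^{1/p}$ to $d^{1/p}$ in the
inner layer and from $0$ to $1$ in the outer layer, up to errors $O(\eps)$. The weight on the
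sphere changes from $1$ to $1-2\eps$. Thus, with $\omega$ denoting the area of the unit sphere,
\[
E_p(f_0+\varphi_\eps)-E_p(f_0)=\omega\eps\big(d^{1/p}-(d-1)^{1/p}-1\big)+O(\eps^2),
\]
and the coefficient of $\eps$ is negative for $p>1$. On the other hand, $|\varphi_\eps|\le\eps^2$,
and along each ray the second radial derivative has mass $4\eps$ and integral zero. By the
continuity of $M$, every measurement \eqref{eq:measurement} therefore satisfies
$\nu(\varphi_\eps)=o(\eps)$. Hence \eqref{eq:source} fails.
\end{proof}

\section{Existence of minimizers}

In this section $\Om\subset\R^2$ is a domain. Given distinct points $\xi_1,\ldots,\xi_N\in\Om$ and
$y\in\R^N$, we write $u(\xi):=(u(\xi_1),\ldots,u(\xi_N))$ and consider
\[
\mathcal F(u):=E_p(u)+\lambda\Vert u(\xi)-y\Vert_q,\qquad u\in\BH(\Om),
\]
where $1\le p,q\le\infty$, $0<\lambda\le\infty$, and $\infty\cdot0=0$. Let
\[
\beta:=2^{-1/p'},\qquad\kappa_p:=4\pi\beta=2^{1+1/p}\pi.
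\]
The first lemma says that $\kappa_p$ is the cost of changing the value of a function at a single
point. Its first part goes back to \cite{ABC}. The second part shows that when $p>1$, this cost
can only be approached by concentration.

\begin{lemma}\label{lem:point}
\begin{enumerate}[{(1)}]
\item If $u\in\BH(\R^2)$ has compact support, then $\kappa_p|u(0)|\le E_p(u)$. Conversely, there are
smooth functions $u$ with $u(0)=1$, supported in any given disc centered at the origin, for which
$E_p(u)$ is arbitrarily close to $\kappa_p$.
\item Let $p>1$. There exist $s,\gamma\in(0,1)$ and $n_0\ge2$ with the following property. If
$n\ge n_0$, the points $\xi_1,\ldots,\xi_n$ are equally spaced on $\partial B(0,s)$,
$\overline B(0,1)\subset\Om$, and $u\in\BH(\Om)$, then
\begin{equation}\label{eq:remainder}
\kappa_p\Big(u(0)-\frac1n\sum_{j=1}^nu(\xi_j)\Big)\le\int_{\overline B(0,1)}(1-\gamma|x|)\,dE_p(u,\cdot).
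\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By mollification, it is enough to prove the two inequalities for smooth $u$. Let $v(r)$ be the
mean value of $u$ on $\partial B(0,r)$, and let $Q=a(r)\,e_r\otimes e_r+b(r)\,e_\theta\otimes e_\theta$
be bounded, with $ra(r)$ Lipschitz. If $u$ or $Q$ has compact support, then
\begin{equation}\label{eq:radial}
\int Q:D^2u\,dx=2\pi\int_0^\infty(rav''+bv')\,dr=-2\pi\int_0^\infty\big((ra)'-b\big)v'\,dr.
\end{equation}

For (1), take $a=\beta$ and $b=-\beta$. Then $|Q|_{p'}=1$ and \eqref{eq:radial} equals
$\kappa_pu(0)$. For the converse, let $u=\chi(\log r)$, where $\chi$ is smooth and nonincreasing,
equal to $1$ near $-\infty$ and to $0$ near $+\infty$. Then
\[
E_p(u)=2\pi\int_\R\Vert(\chi''-\chi',\chi')\Vert_p\,dt\le\kappa_p+2\pi\int_\R|\chi''|\,dt.
\]
Stretching $\chi$ makes the last term small, and translating it makes the support of $u$ small.

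For (2), note that $\beta<1$ and $p'<\infty$. The function
$r\mapsto\Vert(\beta+r,\beta-2r)\Vert_{p'}$ has the value $1$ and the derivative $-\beta^{p'-1}<0$
at $r=0$. Thus we can fix $s\in(0,1)$ so small that this function is at most
$1-\frac12\beta^{p'-1}r$ for $0<r<s$, and that $(\beta+s)/(1-s)<1$. Define
\[
\begin{array}{lll}
a:=\beta+r,& b:=-\beta+2r& \textrm{for }0<r<s,\\[6pt]
a:=\dfrac{s(\beta+s)}{1-s}\,\dfrac{1-r}{r},\qquad& b:=-\dfrac{s(\beta+s)}{1-s}\qquad& \textrm{for }s\le r<1,
\end{array}
\]
and $a=b=0$ for $r\ge1$. Then $ra$ is Lipschitz, and $(ra)'-b$ equals $2\beta$ for $r<s$ and $0$
for $r>s$. For $s\le r<1$ we have $|a|+|b|\le(\beta+s)/(1-s)<1$. Hence there is
$\gamma\in(0,1/2)$ such that $|Q|_{p'}\le1-2\gamma r$ for $0<r<1$. Now \eqref{eq:radial} gives
\begin{equation}\label{eq:circle}
\kappa_p(u(0)-v(s))\le\int_{B(0,1)}(1-2\gamma|x|)\,|D^2u|_p\,dx.
\end{equation}

Let $U:=\{s<|x|<1\}$ and let $z$ be the mean value of $\nabla u$ in $U$. Since $n\ge2$, subtracting
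a linear function from $u$ changes neither $v(s)$ nor $\sum_ju(\xi_j)$. By the trace and
Poincar\'e inequalities in $U$, it follows that
\[
\Big|v(s)-\frac1n\sum_{j=1}^nu(\xi_j)\Big|\le\frac1n\int_{\partial B(0,s)}|\nabla u-z|\,d\Ha^1
\le\frac Cn\int_U|D^2u|_p\,dx,
\]
where $C$ depends only on $s$. If $\kappa_pC/n\le\gamma s$, we obtain \eqref{eq:remainder} by
combining this with \eqref{eq:circle}.
\end{proof}

We now give the main result of this section. The existence part follows the method of
\cite[Section 4]{ABC}, where the cases $p=q=1$ and $\lambda\le\kappa_p$ are proved. We include the
short argument because we need it in a slightly stronger form.

\begin{theorem}\label{thm:existence}
The functional $\mathcal F$ has a minimizer for every finite set of data $(\xi_i,y_i)$ if and only
if one of the following holds:
\begin{enumerate}[{(1)}]
\item $p=1$;
\item $p>1$, $q<\infty$, and $\lambda\le\kappa_p$;
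\item $p>1$, $q=\infty$, and $\lambda\le2\kappa_p$.
\end{enumerate}
\end{theorem}

\begin{proof}
We start with existence. The function $m(z):=\inf\{E_p(u):u(\xi)=z\}$ is a finite seminorm on
$\R^N$, and so it is continuous. Thus there exists $z\in\R^N$ with
\[
\inf\mathcal F=m(z)+\lambda\Vert z-y\Vert_q.
\]
Take functions $u_k$ with $u_k(\xi)=z$ and $E_p(u_k)\to m(z)$. For a small $r>0$, let
$B_i:=B(\xi_i,r)$ be discs with disjoint closures in $\Om$. Multiplying by a cutoff function and
using Lemma \ref{lem:point}(1), we get for all $v\in\BH(\Om)$
\begin{equation}\label{eq:cutoff}
\kappa_p|v(\xi_i)|\le E_p(v,B_i)+C_r\Vert v\Vert_{W^{1,1}(B_i)}.
\end{equation}
Along a subsequence, $u_k-\ell_k$ converges in $W^{1,1}_{\loc}(\Om)$ for some affine functions
$\ell_k$. By \eqref{eq:cutoff}, the vectors $\ell_k(\xi)$ are bounded. Hence there is a bounded
sequence of affine functions $\widetilde\ell_k$ with $\widetilde\ell_k(\xi)=\ell_k(\xi)$. Replacing
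$u_k$ by $u_k-\ell_k+\widetilde\ell_k$ and passing to a further subsequence, we can assume that
$u_k\to u\in\BH(\Om)$ in $W^{1,1}_{\loc}(\Om)$.

Let $U:=\bigcup_iB_i$. Applying \eqref{eq:cutoff} to $u_k-u$ and summing over $i$, we get
\[
\kappa_p\Vert u(\xi)-z\Vert_1+E_p(u_k,\Om\setminus\overline U)\le E_p(u_k)+E_p(u,U)+o(1).
\]
We let $k\to\infty$, using lower semicontinuity in the open set $\Om\setminus\overline U$, and then
we let $r\to0$. Since $E_p(u,\cdot)$ has no atoms, the result is
\begin{equation}\label{eq:relaxed}
E_p(u)+\kappa_p\Vert u(\xi)-z\Vert_1\le m(z).
\end{equation}

If $\lambda\le\kappa_p$, then \eqref{eq:relaxed} and the triangle inequality show that $u$ is a
minimizer. If $q=\infty$ and $\lambda\le2\kappa_p$, choose $c\in\R$ such that
\[
\Vert(u+c)(\xi)-z\Vert_\infty\le\tfrac12\Vert u(\xi)-z\Vert_1.
\]
Then $u+c$ is a minimizer. If $p=1$, note that each cut cone $(1-|x-\xi_i|/r)_+$ has energy
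$4\pi=\kappa_1$. By \eqref{eq:relaxed}, the function
\[
u+\sum_{i=1}^N(z_i-u(\xi_i))(1-|x-\xi_i|/r)_+
\]
has energy at most $m(z)$. It takes the values $z$, and so it is a minimizer.

Now suppose that none of (1)--(3) holds, so that in particular $p>1$. In the plane, $E_p$ is
invariant under translations and dilations, and thus we can assume that
$\overline B(0,1)\subset\Om$. Let
\[
L_n:=\Vert(1,1/n,\ldots,1/n)\Vert_{q'},
\]
where the vector has $n+1$ entries. Then $L_n\to1$ if $q<\infty$, and $L_n=2$ if $q=\infty$. Hence we
can fix $n\ge n_0$ with $\kappa_pL_n<\lambda$. We prescribe the value $1$ at the origin and the value
$0$ at the $n$ points of Lemma \ref{lem:point}(2). By Lemma \ref{lem:point}(1),
$\inf\mathcal F\le\kappa_p$.

Let $u\in\BH(\Om)$, and let $e\in\R^{n+1}$ be the vector of its errors at the data points. By
H\"older's inequality, the left-hand side of \eqref{eq:remainder} is at least
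$\kappa_p(1-L_n\Vert e\Vert_q)$. Therefore
\[
\mathcal F(u)\ge\kappa_p+\gamma\int_{\overline B(0,1)}|x|\,dE_p(u,\cdot)+(\lambda-\kappa_pL_n)\Vert e\Vert_q.
\]
If $u$ were a minimizer, we would have $e=0$ and $D^2u=0$ in $B(0,1)\setminus\{0\}$. Then $u$ would
be affine in $B(0,1)$, with $u(0)=1$ and $\sum_ju(\xi_j)=0$. This is impossible, because the origin
is the barycenter of the points $\xi_j$.
\end{proof}

In particular, consider any finite set of data in $\R^2$ that no affine function interpolates. By
Theorem \ref{thm:existence} there is an interpolant of least $E_1$-energy, and by
Theorem \ref{thm:none} no such interpolant is piecewise affine.

\end{document}
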